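\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\quad}
\newcommand{\prend}{\hfill\rule{4pt}{7pt}\par\vspace{3mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CH}{{\cal H}}
\newcommand{\CW}{{\cal W}}
\newcommand{\ct}{\tilde c}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\e}{{\bf e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cry}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Modular forms of weight less than one\\ and effective central charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characters of a strongly rational vertex operator algebra of effective
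central charge $\ct$ give modular forms of rational weight $\ct/2$. We bound
this weight from below in terms of the representations of $SL(2,\Z/p^n)$ which
they generate, for every prime $p\geq5$ and every $n$. In particular, if
$\ct<\frac43-\frac8{3p}$, then only Weil representations of cyclic groups occur
at $p$. For $\ct\leq1$ this restriction follows from the Serre--Stark theorem.
The bound is attained for $p=11,17,23$. As an application, we restrict the
central charges below $4/3$ of algebras whose conductor is a fixed number times
a large prime.
\end{abstract}

\section{Introduction}

Let $V$ be a strongly rational vertex operator algebra with central charge $c$
and irreducible modules $W^0=V,W^1,\dots,W^l$. By Zhu's theorem \cite{Zh}, the
characters
$$\chi_i(\tau)=\tr_{|W^i}\,q^{L(0)-c/24}\qquad(q=e^{2\pi i\tau})$$
span a representation $X(V)$ of $SL(2,\Z)$. Miyamoto \cite{Mi} extended this to
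traces of intertwining operators, in order to construct modular forms of
rational weight like those of \cite{BKMS} and \cite{Ib}. The characters are
themselves a source of such forms. If $\ct$ is the effective central charge,
then $\eta(\tau)^{\ct}\chi_i(\tau)$ is a holomorphic modular form of weight
$\ct/2$. So the classification of small vertex operator algebras depends on
knowing which modular forms of small rational weight exist.

Up to weight $\frac12$ the answer is given by Serre and Stark \cite{SS}: if
$\ct\leq1$, then each $\eta\chi_i$ is a combination of unary theta series. This
underlies the classification for $c=\ct=1$, see \cite{Ki}, \cite{GR} and
\cite{Xu}. There is no such description above weight $\frac12$. No unitary
example is known with $1<c<\frac87$, and this interval has recently been
examined by bootstrap methods in \cite{BFLT}, \cite{KPV} and \cite{Na}.

This paper starts from three examples. Eholzer and Skoruppa \cite{ES1},
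\cite{ES2} found systems of conformal characters with
$$\ct=\frac{12}{11},\qquad\frac{20}{17},\qquad\frac{28}{23}.$$
They span irreducible representations of $SL(2,\F_p)$ of dimension $p-1$ for
$p=11,17,23$, and these representations do not occur in unary theta series. All
three values are equal to $\frac43-\frac8{3p}$. Our purpose is to show that this
is the least value at which anything new can happen at the prime $p$. Namely,
if $p\geq5$ and
$$\ct<\frac43-\frac8{3p},$$
then the $p$-component of every irreducible constituent of $X(V)$ lies in the
Weil representation of a cyclic group. There is no assumption of unitarity, and
none on the level of $X(V)$. The statement comes from a lower bound for the
weight of a modular form in terms of its $p$-component, and that bound gives
information up to weight one, that is, for all $\ct<2$. See Theorem 4.1 and
Theorem 5.1. In Theorem 5.6 we deduce a restriction on the value of $c$.

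The proof compares the $p$-adic sizes of the expansions of one function at
different cusps. Estimates of this kind go back to Deligne and Rapoport
\cite[VII.3.20]{DR}, and were developed for higher prime power level in
\cite{CNS}. We give a short proof of the version we need. For level $p$ we
combine it with a congruence of Stickelberger's type. For higher level we also
take a trace over the Galois conjugates of the representation.

The goal behind this work is to prove that only finitely many effective central
charges lie between $1$ and $\frac87$, and that no unitary central charge does.
We do not reach it. Away from the primes $2$ and $3$, our results reduce the
question to Weil representations of cyclic groups tensored with representations
of bounded level. That case remains open.

\section{Preliminary results}

Throughout the paper $p\geq5$ is a prime, $\CH$ is the upper half-plane, and
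$\e(x)=e^{2\pi ix}$.

\subsection{Vertex operator algebras}

A vertex operator algebra is {\it strongly rational} if it is simple, of CFT
type, self-dual, rational and $C_2$-cofinite. Let $h_i$ be the lowest weight of
$W^i$. The {\it effective central charge} is $\ct=c-24\min_ih_i$. The
{\it conductor} is the least positive integer $N$ such that $N(h_i-c/24)\in\Z$
for all $i$.

\begin{thm}[\cite{Zh}, \cite{DLN}]
The span $X(V)$ of the characters is stable under $SL(2,\Z)$, and $\Gamma(N)$
acts trivially on it.
\end{thm}

Write $\chi_i(-1/\tau)=\sum_js_{ij}\chi_j(\tau)$, where $(s_{ij})$ is the
$S$-matrix of $V$. We call $V$ {\it positive} if $h_i>0$ for $i\neq0$. Then
$\ct=c$. The following facts are used only in Theorem 5.6.

\begin{thm}
Let $V$ be strongly rational and positive.\\
(1) $s_{0i}\geq s_{00}>0$ for all $i$ \cite{DJX}.\\
(2) Every Galois conjugate of $s_{00}$ is $\pm s_{0i}$ for some $i$ \cite{DLN}.\\
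(3) $s_{00}^{-2}$ is the global dimension of the modular category of
$V$-modules \cite{Hu}, \cite{DLN}. It is an algebraic integer, and every prime
ideal dividing it divides $N$ \cite{BNRW}.
\end{thm}

\subsection{Modular functions}

\begin{dfn}
For a positive integer $N$ and a real number $k$, let $L(N,k)$ be the space of
holomorphic $\Gamma(N)$-invariant functions $f$ on $\CH$ such that
$$f(\gamma\tau)=\sum_{\alpha\in\frac1N\Z,\ \alpha\geq-k/12}a_\alpha(\gamma)q^\alpha
\qquad\mbox{for all }\gamma\in SL(2,\Z).$$
\end{dfn}

This space is finite dimensional. Multiplication by $\eta^{2k}$ identifies it
with the space of holomorphic modular forms of weight $k$ on $\Gamma(N)$ with
the multiplier of $\eta^{2k}$. The group $SL(2,\Z/N)$ acts on it by
$(\gamma f)(\tau)=f(\gamma^{-1}\tau)$. By Theorem 2.1,
\begin{equation}\label{XL}
X(V)\subseteq L(N,\ct/2).
\end{equation}

We recall the following from \cite[Theorem 3.52 and Chapter 6]{Sh}. The space
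$L(N,k)$ is spanned by functions whose coefficients lie in $\Q(\e(1/N))$. The
coefficients of such a function have bounded denominators. These functions are
preserved by $SL(2,\Z/N)$ and by the automorphisms
$\sigma_d:\e(1/N)\mapsto\e(d/N)$ acting on the coefficients, and
\begin{equation}\label{gal}
\sigma_d(\gamma f)=\gamma^{(d)}\sigma_d(f),\qquad
\gamma^{(d)}=\begin{pmatrix}d&0\\0&1\end{pmatrix}\gamma
\begin{pmatrix}d&0\\0&1\end{pmatrix}^{-1}.
\end{equation}
By Galois descent, $L(N,k)$ has a basis with rational coefficients.

\subsection{Weil representations}

Put $G=SL(2,\Z/p^n)$ and $\zeta=\e(1/p^n)$. We write
$$T(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
T_-(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
H(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
An irreducible representation has {\it level} $p^n$ if it factors through $G$
and $n\geq0$ is minimal. For $x\in p^{-n}\Z/\Z$, let $P_x\in\C[G]$ be the
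projection onto the $\e(x)$-eigenspace of $T(1)$.

Let $A$ be a finite $\Z/p^n$-module with a nondegenerate quadratic form
$Q:A\to\Q/\Z$, and put $(y,z)=Q(y+z)-Q(y)-Q(z)$. The Weil representation
$\C[A]$ of $G$ has a basis $e_y$ $(y\in A)$ such that
\begin{equation}\label{weil}
\begin{gathered}
T(b)e_y=\e(bQ(y))e_y,\qquad H(t)e_y=\Big(\frac t{|A|}\Big)e_{y/t},\\
Se_y=g_A\sum_{z\in A}\e(-(y,z))e_z,\qquad
g_A=\frac1{|A|}\sum_{z\in A}\e(-Q(z)).
\end{gathered}
\end{equation}
Here $(\frac t{|A|})$ is the Jacobi symbol. The Gauss sum satisfies
$g_A^2=\pm|A|^{-1}$ and $\sigma_d(g_A)=(\frac d{|A|})g_A$.

\begin{dfn}
An irreducible representation of level $p^n$ is called unary if it is a
constituent of $\C[A]$ for $A=\Z/p^n$ and $Q(y)=ry^2/p^n$, with $r$ prime to
$p$. The trivial representation is unary.
\end{dfn}

The remaining representations come from binary forms. Let $1\leq j\leq n$, let
$r$ and $D'$ be prime to $p$, and put $D=p^{n-j}D'$. Consider the ring
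\begin{equation}\label{bin}
A=\{a+b\sqrt D:\ a\in\Z/p^n,\ b\in\Z/p^j\},\qquad Q(y)=r\,\Nm(y)/p^n,
\end{equation}
where $\Nm(a+b\sqrt D)=a^2-Db^2$ and $\tr(a+b\sqrt D)=2a$ are taken in
$\Z/p^n$. The group $U=\{u\in A:\Nm(u)=1\}$ acts on $\C[A]$ by $ue_y=e_{uy}$
and commutes with $G$. For a character $\theta$ of $U$, let $\C[A]_\theta$ be
the $\theta$-eigenspace. If $n=1$, then $U$ is cyclic of order $p-1$ or $p+1$,
according as $D$ is a square modulo $p$ or not.

\begin{thm}[\cite{Ta}, \cite{NW}]\label{class}
An irreducible representation of level $p^n$ which is not unary is isomorphic to
$\C[A]_\theta$, with $A$ as in (\ref{bin}) and one of the following:\\
(1) $n=1$, $D$ is not a square and $\theta=1$;\\
(2) $n=1$ and $\theta^2\neq1$;\\
(3) $n\geq2$ and $\theta$ is faithful on the Sylow $p$-subgroup of $U$.
\end{thm}

In the notation of \cite{NW}, these are the series $D_n$ and $N_n$ for $j=n$,
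and $R_n^{n-j}$ for $j<n$. Case (1) is the Steinberg representation.

In the next two lemmas, $A$ is as in (\ref{bin}) and $x=r/p^n$. Then
$P_x\C[A]$ has the basis $e_u$ $(u\in U)$. It contains the vector
$v_\theta=\sum_{u\in U}\theta(u)^{-1}e_u$ of $\C[A]_\theta$. For
$d\in(\Z/p^n)^\times$ we put
$$\Phi_d=P_xH(d)SP_x\in\C[G].$$

\begin{lmm}\label{eig}
We have $\Phi_dv_\theta=\kappa_dv_\theta$, where
$$\kappa_d=\sum_{u\in U}\theta(u)\,\sigma_d\big(g_A\zeta^{-r\tr u}\big).$$
\end{lmm}

\pr
By (\ref{weil}), $H(d)Se_y=\sigma_d(g_A)\sum_z\e(-d(y,z))e_z$. For $y,u\in U$ we
have $(y,uy)=r\,\tr(u)/p^n$. Hence $\Phi_d$ acts on $P_x\C[A]$ as the element
$\sum_u\sigma_d(g_A\zeta^{-r\tr u})u$ of $\C[U]$.
\prend

\begin{lmm}\label{low}
Let $c\in p^j\Z/p^n\Z$ and $p^i=\gcd(c,p^n)$. Every $v\in P_x\C[A]$ satisfies
\begin{equation}\label{idn}
T_-(c)v=g(c)\sum_{s\bmod p^{n-i}}\zeta^{rcs^2}H(1-cs)^{-1}v,
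\end{equation}
where $g(c)=p^{-n}\sum_{z\bmod p^n}\zeta^{-rcz^2}$. Moreover
$g(c)^2=\pm p^{i-n}$.
\end{lmm}

\pr
The last assertion is the usual evaluation of a Gauss sum. The identity is
trivial for $c=0$, so we may assume $j<n$. We have
$\C[A]=\C[\Z/p^n]\otimes\C[\Z/p^j]$, and the second factor is a representation
of $SL(2,\Z/p^j)$. Thus $T_-(c)$ and $H(1-cs)$ act trivially on that factor.
On the first factor, $T_-(c)=ST(-c)S^{-1}$ gives
$$T_-(c)e_a=p^{-n}\sum_{a'}\Big(\sum_z\zeta^{2r(a-a')z-rcz^2}\Big)e_{a'}.$$
Replacing $z$ by $z+p^{n-i}$, we see that the inner sum vanishes unless
$a-a'=cs$ for some $s$. Completing the square, we obtain
$$T_-(c)e_a=g(c)\sum_{s\bmod p^{n-i}}\zeta^{rcs^2}e_{a-cs}.$$
If $a+b\sqrt D\in U$, then $a$ is a unit and $ca^2\equiv c\pmod{p^n}$. Replace
$s$ by $as$. Since $1-cs\equiv1\pmod p$, we have
$e_{(1-cs)a}=H(1-cs)^{-1}e_a$, and (\ref{idn}) follows.
\prend

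\subsection{$p$-adic absolute values}

Let $|\cdot|_p$ be an absolute value on $\C$ which extends the $p$-adic absolute
value of $\Q$, so that $|p|_p=p^{-1}$. The norm of a family of complex numbers
is the supremum of their absolute values. In particular
$\|\sum a_\alpha q^\alpha\|=\sup|a_\alpha|_p$.

\begin{lmm}\label{onb}
Let $K\subset\C$ be a number field, and let $E$ be a finite dimensional
$K$-space of bounded families of elements of $K$. Then $E$ has a basis
$f_1,\dots,f_s$ such that $\|\sum c_if_i\|=\max|c_i|_p$ for all $c_i\in\C$, and
the supremum which defines the left side is attained.
\end{lmm}

\pr
The valuation ring of $K$ is a discrete valuation ring. Finitely many
coordinates separate the elements of $E$, so the unit ball of $E$ is a free
module of finite rank over this ring. Take a basis of it. Its reductions are
linearly independent over the residue field of $K$, and hence over the residue
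field of $\C$.
\prend

So every $f\in L(N,k)$ has a coefficient of absolute value $\|f\|$. If we
divide by it and reduce, we get a nonzero Laurent series over a field. It
follows that $\|fg\|=\|f\|\,\|g\|$ for such functions.

\begin{lmm}\label{poly}
Let $\xi$ be a primitive $p$-th root of unity. Suppose that
$\varphi:\Z/p\to\Z$ is congruent modulo $p$ to a polynomial of degree $\delta$,
where $1\leq\delta\leq p-2$. Then
$$\Big|\sum_{t\bmod p}\varphi(t)\xi^t\Big|_p=p^{-1+\delta/(p-1)}.$$
\end{lmm}

\pr
Put $\pi=\xi-1$, so that $|\pi|_p=p^{-1/(p-1)}$. The sum is
$\sum_{i=0}^{p-1}c_i\pi^i$ with $c_i=\sum_{t=0}^{p-1}\varphi(t)\binom ti$. The
sum of a polynomial over $\F_p$ is zero if its degree is less than $p-1$, and
nonzero if its degree is $p-1$. Hence $p$ divides $c_i$ for $i<p-1-\delta$, and
does not divide $c_{p-1-\delta}$.
\prend

\begin{lmm}\label{trace}
Let $K=\Q(\e(1/M))$ with $M$ prime to $p$, and let $\Tr$ be the trace from
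$K(\zeta)$ to $K$. Then
\begin{equation}\label{trz}
\Tr(\zeta^a)=p^n\,[\,p^n\mid a\,]-p^{n-1}[\,p^{n-1}\mid a\,],
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise. If
$z\in K(\zeta)$ and $|z|_p\leq p^{\,n-1-1/(p-1)}$, then $|\Tr z|_p\leq p^{-1}$.
\end{lmm}

\pr
Formula (\ref{trz}) is standard. Let $R$ be the valuation ring of $K$. The
extension is totally ramified at our place, with uniformizer $\zeta-1$, so the
valuation ring of $K(\zeta)$ is $R[\zeta]$. The hypothesis says that
$z\in p^{1-n}(\zeta^{p^{n-1}}-1)R[\zeta]$. By (\ref{trz}), the trace of
$(\zeta^{p^{n-1}}-1)\zeta^a$ lies in $p^n\Z$ for every $a$.
\prend

\section{Expansions at different cusps}

For $f\in L(N,k)$ and $j\geq0$ we define
$$\|f\|_j=\max\{\|\gamma f\|:\gamma\in\Gamma_0(p^j)\}.$$
Thus $\|f\|_0$ takes all the cusps into account. The constant in the following
estimate does not depend on $N$.

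\begin{prn}\label{jensen}
For $f\in L(N,k)$, $k\geq0$ and $j\geq1$, we have
$$\|f\|_0\leq p^{\,k\left(j+\frac1{p-1}\right)}\|f\|_j.$$
\end{prn}

\pr
We may assume that $f\neq0$ and that $p^j$ divides $N$. Put $\Delta=\eta^{24}$
and
$$E(\tau)=\frac{\Delta(p^j\tau)^p}{\Delta(p^{j-1}\tau)\,\Delta(\tau)^{p-1}}.$$
This function is $\Gamma_0(p^j)$-invariant and has no zeros or poles on $\CH$.
Let $\gamma\in SL(2,\Z)$ have lower left entry $c$. For a positive integer $m$
and $g=\gcd(c,m)$, the transformation law of $\Delta$ gives
$$\frac{\Delta(m\gamma\tau)}{\Delta(\gamma\tau)}
=\Big(\frac gm\Big)^{12}\,
\Delta\Big(\frac{g\tau+b}{m/g}\Big)\Big/\Delta(\tau)$$
for some integer $b$. If $m$ is a power of $p$, this series has order
$g^2/m-1$ in $q$ and norm $(m/g)^{12}$. Hence $\|E\circ\gamma\|=1$ for
$\gamma\in\Gamma_0(p^j)$. If $\gcd(c,p^j)=p^i$ with $i<j$, then $E\circ\gamma$
has order $-(p-1)$ and
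\begin{equation}\label{Enorm}
\|E\circ\gamma\|=p^{12((p-1)(j-i)+1)}\leq p^{12((p-1)j+1)}.
\end{equation}

Choose positive integers $a,b$ such that $k'=12(p-1)a/b$ is larger than $k$,
and put $F=f^b/E^a$. For $\gamma\notin\Gamma_0(p^j)$, the series $F\circ\gamma$
has order at least $a(p-1)-bk/12>0$.

We claim that the maximum of $\|F\circ\gamma\|$ over $SL(2,\Z)$ is attained on
$\Gamma_0(p^j)$. Suppose not, and scale $F$ so that the maximum is $1$. Let
$\gamma_1,\dots,\gamma_s$ represent $\Gamma(N)\backslash SL(2,\Z)$, numbered so
that $\|F\circ\gamma_i\|=1$ exactly for $i\leq m$. The $m$-th elementary
symmetric function of $F\circ\gamma_1,\dots,F\circ\gamma_s$ is a polynomial in
Klein's function $J=q^{-1}+744+\cdots$. It has norm at most $1$, so the
coefficients of this polynomial have absolute value at most $1$. Its reduction
is the product of the reductions of $F\circ\gamma_1,\dots,F\circ\gamma_m$. This
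product is nonzero and involves only positive powers of $q$. But a nonzero
polynomial in $J$ over any field has order at most $0$. This proves the claim.

By the claim and (\ref{Enorm}), for every $\gamma$ we have
$$\|f\circ\gamma\|^b=\|F\circ\gamma\|\,\|E\circ\gamma\|^a
\leq\|f\|_j^b\;p^{12a((p-1)j+1)}.$$
Take $b$-th roots and let $k'$ tend to $k$.
\prend

\section{The representations which occur in weight less than one}

We now prove the main theorem.

\begin{thm}\label{main}
Let $\rho$ be an irreducible representation of level $p^n$ which occurs in
$L(N,k)$ and is not unary. Write $\rho=\C[A]_\theta$ as in Theorem
\ref{class}.\\
(1) If $n=1$ and $\theta=1$, then $k\geq1-\dfrac1p$.\\
(2) If $n=1$ and $\theta$ has order $m\geq3$, then
$k\geq1-\dfrac1p\Big(1+\dfrac{|U|}m\Big)$.\\
(3) If $n\geq2$, then $k>1-\dfrac3p$ and $k>1-\dfrac4{j(p-1)+1}$.\\[1mm]
In every case,
\begin{equation}\label{all}
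k\geq\frac23-\frac4{3p}.
\end{equation}
\end{thm}

Inequality (\ref{all}) follows from (1)--(3), since $|U|\leq p+1$ for $n=1$ and
$p\geq5$. Note that $k\geq0$, because a nonzero function in $L(N,k)$ cannot
vanish at all the cusps.

We fix some notation for the proof. The $\rho$-isotypic part is fixed by the
kernel of $\rho$, so we may assume $N=p^nM$ with $M$ prime to $p$. Then
$SL(2,\Z/N)=G\times G'$, where $G'=SL(2,\Z/M)$. Put $L=L(N,k)$ and
$K=\Q(\e(1/M))$. Let $L_K$ be the set of elements of $L$ with coefficients in
$K$. For $d\in(\Z/p^n)^\times$, we now let $\sigma_d$ denote the automorphism
of $K(\zeta)$ over $K$ which sends $\zeta$ to $\zeta^d$. By (\ref{gal}), it
commutes with $G'$ and with every $H(t)$, and
\begin{equation}\label{conj}
S^{(d)}=H(d)S,\qquad T_-(c)^{(d)}=T_-(c/d).
\end{equation}

Put $\nu(f)=\|f\|_n$. The image of $\Gamma_0(p^n)$ in $G\times G'$ consists of
the elements $T(b)H(t)\gamma'$ with $\gamma'\in G'$. The operator $T(b)$
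multiplies each Fourier coefficient by a root of unity. Hence
\begin{equation}\label{nu}
\nu(f)=\max\{\|H(t)\gamma'f\|:\ t\in(\Z/p^n)^\times,\ \gamma'\in G'\}.
\end{equation}
The operators in (\ref{nu}) preserve $L_K$. So Lemma \ref{onb} applies to the
norm $\nu$ on any $K$-subspace of $L_K$.

The projection $P_x$ deletes some of the terms of a $q$-expansion. It therefore
commutes with every $\sigma_d$. It also commutes with $G'$, and
$H(t)P_x=P_{x/t^2}H(t)$. Hence $\nu(P_xf)\leq\nu(f)$. From now on $x=r/p^n$.
We obtain
\begin{equation}\label{phi}
\nu(\Phi_1f)\leq\|f\|_0\quad(f\in P_xL),\qquad
\sigma_d(\Phi_1f)=\Phi_df\quad(f\in L_K).
\end{equation}
Finally, let $f_0\in P_xL$ be the image of $v_\theta$ under an embedding
$\rho\to L$. By Lemma \ref{eig}, $\Phi_df_0=\kappa_df_0$.

\subsection{Level $p$}

\begin{prn}
Assertions (1) and (2) of Theorem \ref{main} hold.
\end{prn}

\pr
Put $a=0$ in case (1) and $a=|U|/m$ in case (2). Then $2a<|U|$ and $a<p-1$.
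Choosing a square root of $D$ in $\F_{p^2}$, we regard $U$ as a subgroup of
$\F_{p^2}^\times$, and then $\tr u=u+u^{-1}$. Embed $\F_{p^2}$ in the residue
field of $|\cdot|_p$. The reduction of $\theta$ is $u\mapsto u^{-aa'}$ for some
$a'$ prime to the order of $\theta$. We are free to compose $|\cdot|_p$ with an
automorphism of $\C$, so we may assume that $a'=1$.

Put $\pi=\zeta^{-r}-1$, and let $t(u)\in\{0,\dots,p-1\}$ represent $\tr u$. Then
$$\kappa_1=g_A\sum_{i=0}^{p-1}c_i\pi^i,\qquad
c_i=\sum_{u\in U}\theta(u)\binom{t(u)}i.$$
The reduction of $c_i$ is the sum over $U$ of $u^{-a}$ times a polynomial in
$u+u^{-1}$ of degree $i$, with leading coefficient $1/i!$. The sum of $u^e$
over $U$ is zero unless $|U|$ divides $e$. Since $2a<|U|$, the reduction of
$c_i$ is zero for $i<a$, and it is $|U|/a!\neq0$ for $i=a$. The $c_i$ lie in a
cyclotomic field which is unramified at $p$, so $|c_i|_p\leq p^{-1}$ for $i<a$.
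As $|g_A|_p=p$, we get
$$|\kappa_1|_p=p^{1-a/(p-1)}.$$
On the other hand, (\ref{phi}) and Proposition \ref{jensen} give
$$|\kappa_1|_p\,\nu(f_0)\leq\|f_0\|_0\leq p^{kp/(p-1)}\nu(f_0).$$
Hence $kp\geq p-1-a$, as required.
\prend

\subsection{Higher level}

Assume $n\geq2$. We will bound $\Phi_1$ on a subspace which is defined over
$K$, and then take a trace. Let $\CW$ be the space of all $f\in P_xL$ which
satisfy (\ref{idn}) for every $c\in p^j\Z/p^n\Z$. By Lemma \ref{low}, it
contains $f_0$.

\begin{lmm}\label{W}
The space $\CW$ is spanned by $\CW_K=\CW\cap L_K$. For $f\in\CW$ we have
$$\nu(\Phi_1f)\leq p^{\,k\left(j+\frac1{p-1}\right)+\frac{n-j}2}\,\nu(f).$$
\end{lmm}

\pr
The equations of $\CW$ have coefficients in $K(\zeta)$. Let $f\in\CW$ have
coefficients in $K(\zeta)$, and apply $\sigma_d$ to (\ref{idn}). By
(\ref{conj}),
$$T_-(c/d)\,\sigma_df=g(dc)\sum_s\zeta^{rdcs^2}H(1-cs)^{-1}\sigma_df.$$
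We have $g(dc)=g(c/d)$. After the substitution $s'=ds$, this is the identity
(\ref{idn}) for $c/d$. Hence $\sigma_df\in\CW$, and the first assertion follows
by Galois descent.

Every element of the image of $\Gamma_0(p^j)$ has the form
$T(b)H(t)\gamma'T_-(c)$ with $c\in p^j\Z/p^n\Z$. So
$\|f\|_j=\max_c\nu(T_-(c)f)$. The norm $\nu$ is invariant under the $H(t)$, and
$|g(c)|_p\leq p^{(n-j)/2}$. Therefore (\ref{idn}) gives
$\|f\|_j\leq p^{(n-j)/2}\nu(f)$ for $f\in\CW$. Now apply (\ref{phi}) and
Proposition \ref{jensen}.
\prend

\begin{lmm}\label{test}
Let $\varphi$ and $\delta$ be as in Lemma \ref{poly}, and assume
$\sum_t\varphi(t)=0$. For $s_0\in\Z/p^n$ put
$$\mu=\sum_{t\bmod p}\varphi(t)\sum_{u\in U,\ \tr u=s_0+tp^{n-1}}\theta(u).$$
If $|\mu|_p>p^{-1}$, then
$$k>\frac{j(p-1)-\delta-1}{j(p-1)+1}.$$
\end{lmm}

\pr
Suppose that the conclusion is false, that is,
\begin{equation}\label{hyp}
k\Big(j+\frac1{p-1}\Big)\leq j-\frac{\delta+1}{p-1}.
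\end{equation}
Put
$$\lambda=g_A^{-1}p^{-n}\sum_{t\bmod p}\varphi(t)\,\zeta^{r(s_0+tp^{n-1})}
\in\Q(\zeta),\qquad
\Psi=\sum_{d\in(\Z/p^n)^\times}\sigma_d(\lambda)\Phi_d.$$
We have $|g_A|_p=p^{(n+j)/2}$, so Lemma \ref{poly} gives
$$|\lambda|_p=p^{-\frac{n+j}2+n-1+\frac\delta{p-1}}.$$
Let $f\in\CW_K$ with $\nu(f)=1$. By Lemma \ref{W} and (\ref{hyp}),
$$\nu(\lambda\Phi_1f)\leq p^{\,n-1-\frac1{p-1}}.$$
By (\ref{phi}), $\Psi f$ is obtained from $\lambda\Phi_1f$ by applying $\Tr$ to
each coefficient. This operation commutes with the operators in (\ref{nu}). So
Lemma \ref{trace} gives $\nu(\Psi f)\leq p^{-1}$. Applying this to a basis of
$\CW_K$ as in Lemma \ref{onb}, we obtain
$$\nu(\Psi f)\leq p^{-1}\nu(f)\qquad\mbox{for all }f\in\CW.$$

The vector $f_0\in\CW$ is an eigenvector of $\Psi$. By Lemma \ref{eig}, its
eigenvalue is
$$\sum_d\sigma_d(\lambda)\kappa_d
=p^{-n}\sum_{u\in U}\sum_{t\bmod p}\theta(u)\varphi(t)\,
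\Tr\big(\zeta^{r(s_0+tp^{n-1}-\tr u)}\big).$$
The second term of (\ref{trz}) does not depend on $t$, and so it contributes
nothing. The first term contributes $\mu$. Hence $|\mu|_p\leq p^{-1}$, which is
a contradiction.
\prend

\begin{prn}
Assertion (3) of Theorem \ref{main} holds.
\end{prn}

\pr
Represent $t\in\Z/p$ by an integer with $|t|\leq(p-1)/2$, and put
$$\varphi_1(t)=t,\qquad\varphi_2(t)=t^2-\frac{p^2-1}{12}.$$
Both are integer valued and have sum zero. Their degrees are $1$ and $2$.

Suppose first that $j=1$, so that $D=p^{n-1}D'$. The elements of $U$ with trace
congruent to $2$ modulo $p^{n-1}$ are
$$u_b=1+\tfrac12Db^2+b\sqrt D\qquad(b\in\Z/p).$$
They satisfy $u_bu_{b'}=u_{b+b'}$. Hence $\theta(u_b)=\xi^b$ for a primitive
$p$-th root of unity $\xi$. Also $\tr u_b=2+D'b^2p^{n-1}$. With $s_0=2$ and
$\varphi=\varphi_1$, we get $\mu=\sum_b\varphi_1(D'b^2)\xi^b$. The function
$b\mapsto\varphi_1(D'b^2)$ is congruent to a polynomial of degree $2$, so
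$|\mu|_p>p^{-1}$ by Lemma \ref{poly}. Lemma \ref{test} with $\delta=1$ gives
$k>1-3/p$. This implies both inequalities.

Suppose next that $j\geq2$. There is $u_0=a+b\sqrt D\in U$ with $b$ a unit.
Indeed, for $j<n$ we take $b=1$ and extract a square root of $1+D$. For $j=n$,
the smooth conic $a^2-Db^2=1$ has at least $p-1>2$ points over $\F_p$, and we
lift one with $b\neq0$. Since $p^{2j-2}D\equiv0\pmod{p^n}$, the element
$u_1=1+p^{j-1}\sqrt D$ lies in $U$ and has order $p$. We have
$$\tr(u_0u_1^t)=2a+2bD't\,p^{n-1}.$$
The trace of an element of $U$ determines the square of its second coordinate
modulo $p^j$. If that coordinate is a unit, the trace therefore determines the
element up to inversion. Take $s_0=2a$ and put $\alpha=\theta(u_0)$. It follows
that
$$\mu=\sum_{t\bmod p}\varphi(t)\,(\alpha\xi^t+\alpha^{-1}\xi^{-t}),$$
where $\xi$ is the primitive $p$-th root of unity with $\xi^{2bD'}=\theta(u_1)$.
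Thus
$$\mu=(\alpha-\alpha^{-1})\sum_t\varphi_1(t)\xi^t\quad\mbox{or}\quad
\mu=(\alpha+\alpha^{-1})\sum_t\varphi_2(t)\xi^t,$$
according as $\varphi=\varphi_1$ or $\varphi=\varphi_2$. The sum of
$\alpha-\alpha^{-1}$ and $\alpha+\alpha^{-1}$ is a $p$-adic unit, so one of
them is a unit. For that choice, $|\mu|_p>p^{-1}$ by Lemma \ref{poly}. Lemma
\ref{test} with $\delta\leq2$ gives $k>1-\frac4{j(p-1)+1}$. For $j\geq2$ this
is larger than $1-3/p$.
\prend

This completes the proof of Theorem \ref{main}.

\section{Effective central charges}

By the Chinese remainder theorem, an irreducible representation of $SL(2,\Z/N)$
is a tensor product of irreducible representations $\rho_p$ of prime power
level. We call $\rho_p$ its {\it $p$-component}. By (\ref{XL}), Theorem
\ref{main} applies to $X(V)$ with $k=\ct/2$.

\begin{thm}\label{voa}
Let $V$ be a strongly rational vertex operator algebra, and let $p\geq5$. If
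the $p$-component of some irreducible constituent of $X(V)$ is not unary, then
$$\ct\geq\frac43-\frac8{3p}.$$
More precisely, (1)--(3) of Theorem \ref{main} hold with $k=\ct/2$.
\end{thm}

We can put all the primes together.

\begin{cry}
Let $\ct\leq\frac43-\varepsilon$ with $\varepsilon>0$, and let $M(\varepsilon)$
be $5$ times the product of the primes $p\leq8/(3\varepsilon)$. Then every
irreducible constituent of $X(V)$ is contained in $\C[A]\otimes\rho'$. Here
$\C[A]$ is the Weil representation of a cyclic group of order prime to $6$, and
$\rho'$ factors through $SL(2,\Z/6^aM(\varepsilon))$ for some $a$.
\end{cry}

\pr
Suppose that $p\geq5$ and $\rho_p$ is not unary. Then $p\leq8/(3\varepsilon)$,
and $\rho_p$ lies in $\C[\Z/p^n]\otimes\C[\Z/p^j]$. Since $k<2/3$, Theorem
\ref{main} (3) gives $j(p-1)<11$ if $n\geq2$. So $j\leq2$ for $p=5$, and $j=1$
for all other $p$. Collect the factors $\C[\Z/p^j]$ and the components at $2$
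and $3$ into $\rho'$.
\prend

On the interval mentioned in the introduction, there is one exception for
$p\geq7$.

\begin{cry}\label{desert}
Let $\ct<\frac87$ and $p\geq7$. Then the $p$-component of each irreducible
constituent of $X(V)$ is unary, unless $p=11$, $\ct\geq\frac{12}{11}$ and it is
the $10$-dimensional representation of $SL(2,\F_{11})$ with $\theta$ of
order $3$.
\end{cry}

\pr
We have $k<\frac47$, which excludes cases (1) and (3) of Theorem \ref{main}. In
case (2), $|U|=p-1$ gives $k\geq\frac{2(p-1)}{3p}\geq\frac47$. If $|U|=p+1$ and
$m\geq4$, then $k\geq\frac{3p-5}{4p}\geq\frac47$. If $|U|=p+1$ and $m=3$, then
$p\equiv2\pmod3$ and $\frac{2p-4}{3p}\leq k<\frac47$. This forces $p=11$ and
$k\geq\frac6{11}$.
\prend

\begin{cry}
Let $\ct<2$, $p\geq5$ and $p\geq6/(2-\ct)$. Then the $p$-component of each
irreducible constituent of $X(V)$ is either unary, or of level $p$ with
$\theta$ of order less than $4/(2-\ct)$.
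\end{cry}

\pr
We have $p(1-k)\geq3$, which excludes cases (1) and (3). In case (2),
$$m\leq\frac{p+1}{p(1-k)-1}\leq\frac{6p/5}{2p(1-k)/3}=\frac{18}{5(2-\ct)}.$$
\prend

The same bounds apply to traces of intertwining operators when these are
congruence forms. Let $u$ be a primary vector of weight $h$ in an irreducible
$V$-module $W$. For an intertwining operator $I$ of type
$\binom{W^i}{W\ \ W^i}$, put $S^I(u,\tau)=\tr_{|W^i}\,o^I(u)q^{L(0)-c/24}$,
where $o^I(u)$ is the mode which preserves the grading. Let $h_*$ be the least
$h_i$ for which there is a nonzero $I$.

\begin{cry}
Suppose that a linear combination $f$ of the functions
$S^I(u,\tau)/\eta(\tau)^{2h}$ is invariant under $\Gamma(N)$. Then Theorem
\ref{main} applies to the representation generated by $f$, with
$k=h+c/2-12h_*$.
\end{cry}

\pr
The span of the $S^I(u,\tau)$ is stable under the modular transformations of
weight $h$ \cite{Mi}. So the span of the quotients by $\eta^{2h}$ is stable
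under $SL(2,\Z)$. All its exponents are at least $h_*-c/24-h/12=-k/12$, and
hence $f\in L(N,k)$.
\prend

Finally we turn to the value of the central charge. If the conductor divides
$Mp$, then $c\in\frac{24}{Mp}\Z$. Below $\frac43$, all but boundedly many of
these values are excluded.

\begin{thm}
Let $M$ be a positive integer and $\varepsilon>0$. There is a number $p_0$ with
the following property. Let $V$ be strongly rational and positive, with
$c\leq\frac43-\varepsilon$, and suppose that its conductor divides $Mp$ for a
prime $p>p_0$. Then there is an integer $b$ such that
$$\Big|c-\frac{3b}M\Big|\leq\frac6p.$$
In particular, as $p$ varies, these central charges can accumulate only at
points of $\frac3M\Z$.
\end{thm}

\pr
We use the notation of Section 4 with $n=1$, $N=Mp$ and $k=c/2$. We take $p_0$
so large that $p\nmid M$ and all the constituents of $L$ under $G$ are unary.
Write $c/24\equiv x\pmod{\frac1M\Z}$ with $x=r/p$. If $p$ divides $r$, we are
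done. So assume that it does not. Then $\chi_0\in P_xL_K$.

The unary representations on which $P_x\neq0$ are the constituents of
$\C[\Z/p]$ with $Q(y)=ry^2/p$. There $P_x$ projects onto the span of $e_1$ and
$e_{-1}$. So, writing $g$ for the Gauss sum of this form, (\ref{weil}) gives
$$P_xSP_x=g\Big(\zeta^{-2r}+\Big(\frac{-1}p\Big)\zeta^{2r}H(-1)\Big)P_x
\qquad\mbox{on }L.$$
Since $V$ is positive, $s_{00}$ is the coefficient of $q^{-c/24}$ in
$\chi_0(-1/\tau)$. This coefficient is not changed by $P_x$. The operator
$H(-1)$ and the group $G'$ preserve $P_xL_K$. Hence
$$s_{00}=g(\alpha\zeta^{-2r}+\beta\zeta^{2r})\qquad(\alpha,\beta\in K).$$
As $s_{00}$ is real and nonzero, $\bar g=\pm g$ and $\zeta^{4r}\notin K$,
neither $\alpha$ nor $\beta$ is zero. Put $\xi=-\alpha/\beta$, so that
\begin{equation}\label{s00}
s_{00}=g\beta\zeta^{-2r}(\zeta^{4r}-\xi).
\end{equation}

Suppose that $\xi$ is not a root of unity. By Schinzel's theorem on primitive
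divisors \cite{Sc}, if $p$ exceeds a bound depending only on $[K:\Q]$, there is
a prime ideal $\mathfrak l$ of $K$ such that $\xi$ is a unit at $\mathfrak l$
and has order $p$ modulo $\mathfrak l$. The norm of $\mathfrak l$ is congruent
to $1$ modulo $p$. If $p>M^{[K:\Q]}$, it follows that $\mathfrak l$ does not
divide $Mp$. It splits completely in $K(\zeta)$, and exactly one of the $p-1$
primes above it divides $\zeta^{4r}-\xi$. By (\ref{s00}), $s_{00}$ has different
valuations at two of these primes. This contradicts Theorem 2.2 (3).

Hence $\xi=\e(b'/2M)$ for an integer $b'$. For the usual absolute value,
$$|\sigma_d(s_{00})|=|g\beta|\,|\zeta^{4rd}-\xi|.$$
By Theorem 2.2 (1) and (2), this is least for $d=1$. The numbers $4rd/p$ run
over the nonzero classes of $\frac1p\Z/\Z$, and one of them is within $1/p$ of
$b'/2M$. So $4x$ is within $1/p$ of $\frac1{2M}\Z$. Since
$4x\equiv c/6\pmod{\frac1M\Z}$, the theorem follows.
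\prend

\section{Examples}

Let $L(c_{2,p},0)$ be the Virasoro minimal model with $\ct=1-3/p$. Multiplied by
$\eta^{\ct}$, its characters are Ibukiyama's forms of weight $k=\frac{p-3}{2p}$
\cite{Ib}. Their $p$-component is unary of dimension $(p-1)/2$. The group
$\Gamma_0(p)$ permutes them up to roots of unity, so each character $f$ has
$\|f\|_1=1$. The entries of the $S$-matrix have the form
$\pm\frac2{\sqrt p}\sin\frac{2\pi a}p$ with $a$ prime to $p$. Hence
$$\|f\|_0\geq p^{\frac12-\frac1{p-1}}=p^{kp/(p-1)},$$
and equality holds in Proposition \ref{jensen} for $j=1$.

Next take $V=L(c_{2,7},0)^{\otimes2}$, for which $\ct=\frac87$. The three
characters of one factor have leading exponents $\frac{17}{42}$, $\frac5{42}$
and $-\frac1{42}$. Their six products have distinct leading exponents, and so
they span the symmetric square. Its $7$-component is the irreducible
representation of $PSL(2,\F_7)$ of dimension $6$, for which $|U|=8$ and $m=4$.
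Thus equality holds in Theorem \ref{main} (2), and the number $\frac87$ in
Corollary \ref{desert} cannot be increased.

Finally, Eholzer and Skoruppa \cite{ES1}, \cite{ES2} determined the conformal
characters of the following models.
$$\begin{array}{c|ccc}
 &{\cal W}(2,4)&{\cal W}(2,6)&{\cal W}(2,8)\\ \hline
c&-444/11&-1420/17&-3164/23\\
\ct&12/11&20/17&28/23\\
p&11&17&23
\end{array}$$
In each case the characters lie in $L(N,\ct/2)$ for some $N$, and their
$p$-component is irreducible of dimension $p-1$, so it is not unary. Since
$\ct/2=\frac23-\frac4{3p}$, equality holds in (\ref{all}) for these three
primes. By Theorem \ref{main}, no modular form of smaller weight with the
multiplier of a power of $\eta$, on any $\Gamma(N)$, generates a representation
which is not unary at the same prime.

\end{document}
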